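\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Aug}{\mathcal{A}ug}
\newcommand{\del}{\partial}
\newcommand{\tdel}{\widetilde{\partial}}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\LA}{\Lambda}
\newcommand{\tLA}{\widetilde{\Lambda}}
\newcommand{\agl}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rot}{rot}

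\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{deflem}[thm]{Definition/Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\texorpdfstring{$A_\infty$}{A-infinity} Sabloff Duality via Separated Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Chen's theorem that the Sabloff duality map is the linear term of a quasi-isomorphism of $A_\infty$ bimodules over $\Aug_+$. Pulling all the copies in the $m$-copy of a Legendrian far apart vertically produces an acyclic $A_\infty$ category containing $\Aug_+$, and the duality is the connecting morphism of this inclusion. The proof uses neither the LSFT algebra nor a description of the disks of an $m$-copy. It works over any commutative ring, for links with any marked points and any Morse function.
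\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

To a Legendrian link $\LA$ in the standard contact $\R^3$, Chekanov \cite{Che02} and Eliashberg \cite{Eli98} associated a differential graded algebra (dga) that counts disks with one positive corner. Its augmentations are the objects of the $A_\infty$ categories $\Aug_-$ of \cite{BC14} and $\Aug_+$ of \cite{NRSSZ}. The hom-complexes $\Hom_-$ and $\Hom_+$ behave like the relative and absolute cochains of a surface bounded by $\LA$. The counterpart of Poincar\'e duality is the \emph{Sabloff duality map} \cite{Sab06}\cite{EES09}\cite{BC14}\cite{NRSSZ}, a quasi-isomorphism
\begin{equation}\label{linear}
\Hom_-(\ep',\ep)^\dagger[-1]\xrightarrow{\ \sim\ }\Hom_+(\ep,\ep')[1]\,,
\end{equation}
where ${}^\dagger$ is the graded linear dual.

Chen \cite{Chen24} made $\Hom_-$ into an $\Aug_+$-bimodule $\cQ_-$ and proved, for knots with one marked point, that \eqref{linear} extends to a morphism of bimodules \cite[Theorem 1.2]{Chen24}. We give a new proof, which also covers the case of links anticipated there.

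\begin{thm}[cf.\ Theorem \ref{main}]\label{intro main}
Let $\LA$ be a Legendrian link with any marked points, any rotation numbers and any Morse function. Over any commutative ring, there is an explicit quasi-isomorphism of $\Aug_+$-bimodules
\[f:\cQ_-^\dagger[-1]\xrightarrow{\ \sim\ }\Aug_+[1]\]
whose linear term is \eqref{linear}.
\end{thm}

The map $f$ is the connecting morphism of the following inclusion.

\begin{thm}[cf.\ Lemmas \ref{acyclic}, \ref{sub} and \ref{quotient}]\label{intro R}
There is an $A_\infty$ category $\cR$, with the same objects as $\Aug_+$, such that
\begin{enumerate}
\item every hom-complex of $\cR$ is contractible;
\item $\Aug_+$ is a subcategory of $\cR$;
\item the $\Aug_+$-bimodule $\cR/\Aug_+$ is strictly isomorphic to $\cQ_-^\dagger[-1]$.
\end{enumerate}
\end{thm}

We define $\cR$ exactly as $\Aug_+$ is defined, after moving all the parallel copies of $\LA$ far apart in the $z$ direction. This switches some crossings, but it changes neither the Lagrangian projection nor the set of disks. A disk counted by $\cR$ has one output corner and some input corners. Theorem \ref{intro R}(2) and (3) follow from asking how many positive corners that disk had before the copies were moved:
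\[
\begin{array}{l|l|l}
&\text{output not switched}&\text{output switched}\\ \hline
\text{no input switched}&\text{one: a disk of }\Aug_+&\text{none: impossible}\\
\text{one input switched}&\text{two: a disk of }f&\text{one: a disk of }\cQ_-
\end{array}
\]

We know of two earlier proofs of the duality. Chen's builds a composable version of Ng's LSFT algebra \cite{Ng10}, which involves the SFT bracket, the string differential, the quantum master equation and a curvature formula, and then extracts $f$ from the twisted LSFT differentials of the $m$-copies. Ma and Sabloff \cite{MS25} independently proved the duality for knots over $\Z/2$, on the way to a weak relative Calabi--Yau structure that we do not address. Theirs is the closest work to ours, since it already uses ordinary Chekanov--Eliashberg algebras of copies of $\LA$ in place of LSFT. It rests on a detailed study of the chords and disks of those copies. Here the disks are never classified and the differential of an $m$-copy is never computed, which is why the Morse function and the marked points are unrestricted. Only the $A_\infty$ relation of $\cR$ is derived from geometry, and the relations for $\Aug_+$, $\cQ_-$ and $f$ are parts of it. The orientation signs are handled by a single formula, \eqref{sign formula}.

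Several ideas are borrowed. The separated $2$-copy, its two-step filtration and its acyclicity make up the usual proof of \eqref{linear}; see \cite{Sab06}, \cite[Section 4.1]{EES09} and \cite[Proposition 5.4]{NRSSZ}. The passage from a consistent sequence of links to an $A_\infty$ category is from \cite{BC14}\cite{NRSSZ}. Obtaining a map from a dual bimodule to the diagonal as the connecting morphism of an $A_\infty$ subalgebra is Seidel's idea \cite{Sei06}\cite{Sei08}, introduced for Lefschetz fibrations. Finally, $\cR$ is a combinatorial relative of the Rabinowitz-type categories of \cite{Leg20}\cite{GGV22}, and Legout \cite{Leg23} used an acyclic Rabinowitz bimodule to prove a duality for the Chekanov--Eliashberg algebra itself. Our contribution is the observation that separating all the copies at once reduces Theorem \ref{intro main} to the table above, together with the sign computation.

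Section \ref{background} fixes definitions and lists the three standard facts about the Chekanov--Eliashberg algebra that we quote. Section \ref{separated} constructs $\cR$, and Section \ref{duality} completes the proof. There we also show that $f$ always has a coherent homotopy inverse (Corollary \ref{inverse}). From \cite{Chen24} we take definitions only.

\section{Background}\label{background}

\subsection{Chekanov--Eliashberg Algebra}\label{CE}
Fix a commutative ring $\kk$. Let $K\subset(\R^3,dz-y\,dx)$ be an oriented Legendrian link with generic Lagrangian projection and at least one marked point on each component. Let $r=\rot(K)$ be the greatest common divisor of the rotation numbers of the components. Fix a Maslov potential, that is, a continuous lift $\theta:K\to\R/r\Z$ of the oriented tangent direction of the projection, measured in full turns. A Reeb chord $c$ with lower end $c^-$ and upper end $c^+$ has degree
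\begin{equation}\label{degree}
|c|=\lfloor 2\theta(c^-)-2\theta(c^+)\rfloor\in\Z/2r\,.
\end{equation}
All gradings below take values in $\Z/2r$, so parities make sense. The algebra $\cA(K)$ is freely generated over $\kk$ by the chords and by an invertible variable $t$ of degree $0$ for each marked point.

We use the signs of \cite{Ng23}, as does \cite{Chen24}. Draw a crossing so that its understrand points northeast. Either the overstrand points southeast, and $|c|$ is even, or it points northwest, and $|c|$ is odd. The east and west quadrants are \emph{positive}, and the north and south quadrants are \emph{negative}. The east and south quadrants of an even crossing are \emph{shaded}, and no other quadrants are.

A \emph{disk} is an orientation-preserving immersed polygon in the plane, up to reparametrization, whose boundary lies on the projection of $K$ and whose corners each cover one quadrant. Its counterclockwise boundary passes from the overstrand to the understrand at a negative corner, and the other way at a positive corner. Suppose that a disk $\Delta$ has exactly one positive corner, at the chord $a$. Let $w$ be the word that lists the negative corners and the marked points (as $t^{\pm1}$, according to direction) met along the boundary, starting from $a$. Then $\Delta$ contributes $\sgn(\Delta)\,w$ to $\del a$, where $\sgn(\Delta)$ is $-1$ to the number of shaded corners. Set $\del t=0$ and $\del(xy)=(\del x)y+(-1)^{|x|}x\,\del y$. An \emph{augmentation} is a graded algebra map $\ep:\cA(K)\to\kk$ with $\ep\del=0$.

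Suppose that $K$ is divided into sublinks $K_0,\dots,K_m$, with augmentations $\ep=(\ep_0,\dots,\ep_m)$. A generator is \emph{pure} if it belongs to a single $K_\al$, and \emph{mixed} otherwise. For a mixed chord $c$, let $\del_\ep c$ be the result of replacing each pure letter in $\del c$ by its value under the corresponding $\ep_\al$. Write $\agl{\del_\ep c,w}\in\kk$ for the coefficient of a word $w$ in the mixed chords.

We quote the following facts.
\begin{enumerate}
\item[(F1)] The sums defining $\del$ are finite, $\del$ has degree $-1$, and $\del^2=0$ \cite{Che02}\cite{ENS02}\cite{Ng23}.
\item[(F2)] Every disk has a positive corner. Indeed, by Stokes' theorem its area is the total length of the chords at its positive corners minus that at its negative corners \cite[Lemma 6.1]{Che02}.
\item[(F3)] If $K=K_0\sqcup K_1$ and $K_0$ lies entirely above $K_1$, then $\del_\ep$ makes the span of the mixed chords into a complex $C(K,\ep)$. If $K'=K_0'\sqcup K_1'$ is another such link, and a Legendrian isotopy of $K$ carries each $K_\al$ to $K'_\al$, then $C(K,\ep)$ is homotopy equivalent to $C(K',\ep')$ for some $\ep'$.
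\end{enumerate}
Fact (F3) is the linearized form of the invariance of $\cA(K)$ up to stable tame isomorphisms respecting the division into sublinks \cite{Che02}\cite{ENS02}\cite{Mis03}\cite[Section 2.5]{Ng03}; see \cite{NR13} for several marked points. An isomorphism of this kind induces an isomorphism of the complexes $C$, and a stabilization adds at most a contractible summand.

\subsection{\texorpdfstring{$A_\infty$}{A-infinity} Categories and Bimodules}
We use the bar conventions of \cite[Section 2.2]{Chen24}, leaving the suspension of inputs and outputs implicit. The reduced degree of an element is $\|a\|=|a|-1$. A \emph{bar word} $\om=[a_m|\cdots|a_1]$ is a tensor of morphisms, composable from right to left, and $\|\om\|=\sum\|a_i\|$. An $A_\infty$ category has an operation $b$ on nonempty bar words, raising reduced degree by $1$, such that
\begin{equation}\label{relation}
\sum_{\om=[\om_1|\om_2|\om_3],\ \om_2\neq\emptyset}(-1)^{\|\om_1\|}\,b\big[\om_1\big|b[\om_2]\big|\om_3\big]=0\,.
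\end{equation}
A bimodule $\cM$ is defined by the same equation, for bar words $\om=[\ba'|x|\ba]$ with exactly one entry $x$ in $\cM$. A morphism $f:\cM\to\cN$ is an operation on such words that preserves reduced degree and satisfies
\begin{equation}\label{morphism}
\sum b\big[\om_1\big|f[\om_2]\big|\om_3\big]=\sum(-1)^{\|\om_1\|}f\big[\om_1\big|b[\om_2]\big|\om_3\big]\,,
\end{equation}
where $\om_2$ contains $x$ in the sum on the left. It is a \emph{quasi-isomorphism} if its linear term $x\mapsto f[x]$ is one, and \emph{strict} if it has no other terms.

The \emph{shift} $\cM[n]$ consists of elements $s^nx$ of degree $|x|-n$, with
\begin{equation}\label{shift}
b[\ba'|s^nx|\ba]=(-1)^{n(1+\|\ba'\|)}\,s^n\,b[\ba'|x|\ba]\,.
\end{equation}
The \emph{linear dual} is $\cM^\dagger(\ep,\ep')=\Hom_\kk(\cM(\ep',\ep),\kk)$, with negated grading and
\begin{equation}\label{dual}
b[\ba'|y|\ba](x)=(-1)^{|x|}\,y\big(b[\ba|x|\ba']\big)\,.
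\end{equation}
Take the left side of \eqref{relation} for $[\ba'|y|\ba]$ and evaluate it on $x$. Term by term, the result is $(-1)^{1+\|\ba\|}y$ applied to the left side of \eqref{relation} for $[\ba|x|\ba']$. Hence, when the underlying $\kk$-modules are free, operations on $\cM$ satisfy \eqref{relation} if and only if the dual operations do.

\begin{rmk}
In \cite{Chen24} the dual is defined through un-suspended operations, with the sign exponent $A'(|y|+A+|x|)+|y|(1+i+j)+(i+1)(j+1)$. Here $\ba',\ba$ have lengths $i,j$ and total unreduced degrees $A',A$. Passing to bar notation adds $(j+1)A'+j|y|+(i+1)A+i|x|$. A nonzero term has $A+A'+|x|+|y|\equiv i+j+1$ modulo $2$, and then the total is $(i+1)(|x|+i)+i|x|\equiv|x|$. So \eqref{dual} is the same definition.
\end{rmk}

The next lemma is standard; compare \cite{Sei08}.

\begin{lemma}\label{connecting}
Let $\cN\subset\cE$ be a sub-bimodule with quotient $\cM$, and fix splittings $\cE=\cN\oplus\cM$ of the underlying graded modules. For $x\in\cM$, let $\phi[\ba'|x|\ba]$ be the $\cN$-component of $b[\ba'|x|\ba]\in\cE$. Then $f=s\phi$ is a morphism $\cM\to\cN[1]$. It is a quasi-isomorphism if $\cE$ is acyclic.
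\end{lemma}
\begin{proof}
The $\cN$-component of \eqref{relation} for $\cE$ reads
\[\sum(-1)^{\|\om_1\|}\,b\big[\om_1\big|\phi[\om_2]\big|\om_3\big]+\sum(-1)^{\|\om_1\|}\,\phi\big[\om_1\big|b[\om_2]\big|\om_3\big]=0\,.\]
Applying $s$ and using \eqref{shift} gives \eqref{morphism}. The linear term of $\phi$ induces the connecting homomorphism of the long exact sequence in cohomology, which proves the last claim.
\end{proof}

\subsection{\texorpdfstring{$m$-Copies, $\Aug_+$ and $\cQ_-$}{m-Copies, Aug+ and Q-}}
Let $\LA$ be a link as in Section \ref{CE}, with chords $q_1,\dots,q_n$. Fix a Morse function on $\LA$ whose critical points avoid the marked points and the ends of the chords. Let $\bG$ be the set of all chords and critical points.

The \emph{Lagrangian $(m+1)$-copy} $\LA^{m+1}=\LA_0\sqcup\dots\sqcup\LA_m$ consists of nearby vertical translates of $\LA$, numbered from the top. They are perturbed by multiples of the Morse function, and the multiple point over each critical point is resolved into a standard half twist; see \cite[Section 4]{NRSSZ} or \cite[Section 4.1]{Chen24}. Each copy inherits the marked points and the Maslov potential. We need only two features of this construction, in which a superscript $\al\be$ indicates a crossing of $\LA_\al$ over $\LA_\be$.
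\begin{enumerate}
\item[(C1)] The chords are $c^{\al\be}$ for $c\in\bG$ and $\al<\be$, together with $q_k^{\be\al}$ for $1\le k\le n$ and $\al\le\be$. Their degrees do not depend on the superscripts.
\item[(C2)] Deleting some of the copies leaves the diagram of a smaller Lagrangian copy, up to planar isotopy and order-preserving renumbering. A single copy has the diagram of $\LA$.
\end{enumerate}

To a letter $c$ we associate a symbol $c^\vee$ of degree $|c|+1$. For a word $w=c_1\cdots c_d$ of degree $|w|=\sum|c_i|$, put
\[w^{[\al,\al+d]}=c_1^{\al,\al+1}\cdots c_d^{\al+d-1,\al+d}\,,\qquad w^\vee=[c_d^\vee|\cdots|c_1^\vee]\,,\qquad\kappa(w)=\sum_{i<j}|c_i||c_j|\,.\]
Then $\|w^\vee\|=|w|$. In the formulas below, $\ep=(\ep_0,\dots,\ep_m)$ is a tuple of augmentations of $\LA$, with $\ep_\al$ placed on $\LA_\al$. An input or output corresponding to a chord with superscript $\al\be$ is a morphism from $\ep_\al$ to $\ep_\be$.

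\begin{defn}[{\cite{NRSSZ}, \cite[Sections 4.3 and 4.4]{Chen24}}]
The objects of the \emph{positive augmentation category} $\Aug_+$ are the augmentations of $\LA$. Each hom-space is free on $\{c^\vee\mid c\in\bG\}$. For a word $w$ in $\bG$ of length $m\geq1$,
\begin{equation}\label{aug}
b[w^\vee]=(-1)^{\kappa(w)}\sum_{c\in\bG}\agl{\del_\ep c^{0m},\,w^{[0,m]}}\,c^\vee\,.
\end{equation}
The \emph{negative augmentation bimodule} $\cQ_-$ assigns to each pair of objects the free module on $q_1^-,\dots,q_n^-$, where $|q_k^-|=|q_k|+1$. For words $u,v$ in $\bG$ of lengths $j,i\geq0$, and $m=i+j+1$,
\begin{equation}\label{Q}
b[u^\vee|q_l^-|v^\vee]=(-1)^{\kappa(vq_lu)}\sum_{k}\agl{\del_\ep q_k^{j+1,j},\,v^{[j+1,m]}\,q_l^{m0}\,u^{[0,j]}}\,q_k^-\,.
\end{equation}
The underlying complexes are $\Hom_+$ and $\Hom_-$, respectively.
\end{defn}

We do not assume that these operations satisfy \eqref{relation}. This will come out of the proof.

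\section{Separated Copies}\label{separated}

\subsection{Crossing Changes}
Switching a crossing interchanges its positive and negative quadrants. The following lemma says what happens to the sign of a disk when its positive corner moves as a result.

\begin{lemma}\label{sign}
Let $K$ and $K'$ be Legendrian links whose oriented, marked diagrams differ only by crossing changes. Suppose that a disk $\Delta$ contributes $\sigma\,vcu$ to $\del a$ in $\cA(K)$, where $\sigma=\pm1$, $c$ is a chord and $u,v$ are words. Suppose that $a$ and $c$ are switched, becoming chords $a'$ and $c'$ of $K'$, while no chord in $u$ or $v$ is switched. Then $\Delta$ contributes
\[(-1)^{|c|+|u|}\,\sigma\,ua'v\]
to $\del c'$ in $\cA(K')$.
\end{lemma}
\begin{proof}
In $K'$ the only positive corner of $\Delta$ is at $c'$, and the word read from there is $ua'v$. To find the sign, label an edge of $\Delta$ by $0$ if its boundary orientation agrees with that of the link, and by $1$ otherwise. At a corner $x$, let $i_x$ and $o_x$ be the labels of the incoming and outgoing edges. With a crossing drawn as in Section \ref{CE}, the pair $(i_x,o_x)$ is as follows, where a star marks a shaded quadrant.
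\[
\begin{array}{l|ll|ll}
&\text{north }(-)&\text{south }(-)&\text{east }(+)&\text{west }(+)\\ \hline
\text{even crossing}&(0,0)&(1,1)^*&(1,0)^*&(0,1)\\
\text{odd crossing}&(1,0)&(0,1)&(1,1)&(0,0)
\end{array}
\]
Thus a negative corner is shaded exactly when $i_xo_x$ is odd, and a positive corner exactly when $i_xo_x+i_x$ is odd. If $x_+$ is the positive corner of $\Delta$, we obtain
\begin{equation}\label{sign formula}
\sgn(\Delta)=(-1)^{i_{x_+}}\prod_{\text{corners }x}(-1)^{i_xo_x}\,.
\end{equation}
The labels do not depend on which strand is on top. So the signs of $\Delta$ in $K$ and $K'$ differ by $(-1)^{i_a+i_c}$. The table also shows that, modulo $2$, the label changes at a negative corner by the degree of its chord. From the edge entering $c$ to the edge entering $a$, the boundary passes $c$ and the corners in $u$, all of which are negative in $K$. Hence $i_a+i_c\equiv|c|+|u|$.
\end{proof}

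\subsection{The Category \texorpdfstring{$\cR$}{R}}
The \emph{separated copy} $\tLA^{m+1}$ is obtained from $\LA^{m+1}$ by translating each $\LA_\al$ down by $\al L$, where $L$ exceeds the total height of $\LA^{m+1}$. It is a Legendrian link with the same projection, and we write $\tdel$ for its differential. The switched crossings are exactly the $q_k^{\be\al}$ with $\al<\be$. We call the resulting chords $p_k^{\al\be}$ and put $\bP=\{p_1,\dots,p_n\}$. By \eqref{degree},
\[|p_k|=-1-|q_k|\,.\]
The mixed chords of $\tLA^{m+1}$ are therefore the $c^{\al\be}$ with $c\in\bG\cup\bP$ and $\al<\be$. Property (C2) holds for the separated copies as well, because the rule for switching depends only on the order of the copies.

\begin{deflem}\label{R}
There is an $A_\infty$ category $\cR$ whose objects are the augmentations of $\LA$, whose hom-spaces are free on $\{c^\vee\mid c\in\bG\cup\bP\}$, and whose operations are
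\begin{equation}\label{R formula}
b[w^\vee]=(-1)^{\kappa(w)}\sum_{c\in\bG\cup\bP}\agl{\tdel_\ep c^{0m},\,w^{[0,m]}}\,c^\vee
\end{equation}
for words $w$ in $\bG\cup\bP$ of length $m\geq1$.
\end{deflem}
\begin{proof}
The boundary of a disk counted in $\tdel c^{\al\be}$ starts on $\LA_\al$ and ends on $\LA_\be$, and the index of the copy increases at each mixed negative corner. So the differential of a pure chord stays within its own copy, where the augmentation kills it. It follows that evaluating the pure letters intertwines $\tdel$ with the derivation $\tdel_\ep$ of the free algebra on the mixed chords. By (F1), $\tdel_\ep^{\,2}=0$. The coefficient of $w^{[0,m]}$ in $\tdel_\ep^{\,2}c^{0m}$ gives
\[\sum_{w=uw'v}\ \sum_{e\in\bG\cup\bP}(-1)^{|u|}\agl{\tdel_\ep c^{0m},\,u^{[0,\al]}e^{\al\be}v^{[\be,m]}}\agl{\tdel_\ep e^{\al\be},\,(w')^{[\al,\be]}}=0\,,\]
where $\al<\be$ are the lengths of $u$ and $uw'$. Each bracket counts disks with boundary on the copies named in its superscripts. By (C2), it equals the corresponding bracket in \eqref{R formula}.

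In \eqref{relation} for $w^\vee=[v^\vee|(w')^\vee|u^\vee]$, the same product of brackets multiplies $c^\vee$ with sign exponent $|v|+\kappa(w')+\kappa(uev)$. A nonzero term has $|e|=|w'|+1$, so this exponent is congruent to $|u|+\kappa(w)$. The displayed equation is therefore the coefficient of $c^\vee$ in \eqref{relation}, up to the overall sign $(-1)^{\kappa(w)}$.
\end{proof}

\begin{lemma}\label{acyclic}
Every hom-complex of $\cR$ is contractible.
\end{lemma}
\begin{proof}
This is the argument of \cite{Sab06}\cite{EES09}. Up to a shift, $\cR(\ep_0,\ep_1)$ is the dual of $C(\tLA^2,\ep)$. The two copies occupy disjoint ranges of $z$, so translating $\LA_0$ in the $x$ direction is a Legendrian isotopy of $\tLA^2$. After a long translation there are no mixed chords. By (F3), $C(\tLA^2,\ep)$ is homotopy equivalent to zero, and hence so is its dual.
\end{proof}

\section{\texorpdfstring{$A_\infty$}{A-infinity} Sabloff Duality and Homotopy Inverses}\label{duality}

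\subsection{The Subcategory and the Quotient}

\begin{lemma}\label{sub}
The elements $c^\vee$ with $c\in\bG$ span a subcategory of $\cR$, and this subcategory is $\Aug_+$.
\end{lemma}
\begin{proof}
Let $w$ be a word in $\bG$, and consider a disk counted in $\agl{\tdel_\ep c^{0m},w^{[0,m]}}$. None of its negative corners is at a switched crossing. If $c\in\bP$, then as a disk of $\LA^{m+1}$ it has no positive corner, contrary to (F2). If $c\in\bG$, then none of its corners is at a switched crossing. The same is true of the disks counted in $\agl{\del_\ep c^{0m},w^{[0,m]}}$, so the two brackets count the same disks with the same words and signs. Thus \eqref{R formula} reduces to \eqref{aug}.
\end{proof}

In particular, $\cR$ is an $\Aug_+$-bimodule containing the diagonal bimodule. The quotient has basis $p_1^\vee,\dots,p_n^\vee$.

\begin{lemma}\label{quotient}
The operations \eqref{Q} make $\cQ_-$ an $\Aug_+$-bimodule, and
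\[p_k^\vee\longmapsto s^{-1}(q_k^-)^\dagger\]
is a strict isomorphism $\cR/\Aug_+\cong\cQ_-^\dagger[-1]$.
\end{lemma}
\begin{proof}
Both basis elements have degree $-|q_k|$. Fix $u,v,k,l,\ep$ as in \eqref{Q}, and compare
\[N=\agl{\del_\ep q_k^{j+1,j},\,v^{[j+1,m]}q_l^{m0}u^{[0,j]}}\qquad\text{and}\qquad\widetilde N=\agl{\tdel_\ep p_l^{0m},\,u^{[0,j]}p_k^{j,j+1}v^{[j+1,m]}}\,.\]
A disk in either count has exactly two corners at switched crossings, namely at $q_k^{j+1,j}$ and $q_l^{m0}$. Switching exchanges which of the two is positive, so $N$ and $\widetilde N$ count the same disks. Each disk has the same pure letters in both counts, and a pure letter with nonzero value has degree $0$. Lemma \ref{sign} therefore gives
\[\widetilde N=(-1)^{|q_l|+|u|}N\,.\]
We may assume that $|q_k|=|v|+|q_l|+|u|+1$, since otherwise both counts vanish. Then, modulo $2$,
\[\kappa(up_kv)-\kappa(vq_lu)\equiv(|p_k|+|q_l|)(|u|+|v|)\equiv|u|+|v|\,.\]
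By \eqref{R formula}, the coefficient of $p_l^\vee$ in $b[v^\vee|p_k^\vee|u^\vee]$ is
\[(-1)^{\kappa(up_kv)}\widetilde N=(-1)^{|v|+|q_l|+\kappa(vq_lu)}N\,.\]
By \eqref{shift}, \eqref{dual} and \eqref{Q}, in this order, the coefficient of $s^{-1}(q_l^-)^\dagger$ in $b[v^\vee|s^{-1}(q_k^-)^\dagger|u^\vee]$ is
\[(-1)^{1+|v|}\,(-1)^{|q_l|+1}\,(-1)^{\kappa(vq_lu)}N\,.\]
The two coefficients agree, so the map intertwines the operations. Since $\cR/\Aug_+$ satisfies \eqref{relation}, so does $\cQ_-^\dagger$, and hence so does $\cQ_-$.
\end{proof}

This proves Theorem \ref{intro R}.

\subsection{\texorpdfstring{$A_\infty$}{A-infinity} Sabloff Duality}
Recall how the linear map \eqref{linear} is defined \cite[Proposition 5.4]{NRSSZ}. The cochain complex of mixed chords of the separated $2$-copy has $\Hom_+$ as a subcomplex, the switched chords span a copy of $\Hom_-^\dagger[-1]$, and \eqref{linear} is the off-diagonal block of the differential.

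\begin{thm}\label{main}
Let $\LA$ be a Legendrian link with at least one marked point on each component and any Morse function, and let $\kk$ be any commutative ring. The formula
\begin{equation}\label{f}
f\big[v^\vee\big|s^{-1}(q_k^-)^\dagger\big|u^\vee\big]=(-1)^{\kappa(up_kv)}\sum_{c\in\bG}\agl{\tdel_\ep c^{0m},\,(up_kv)^{[0,m]}}\,s\,c^\vee\,,
\end{equation}
where $u,v$ are words in $\bG$ and $m$ is the length of $up_kv$, defines a quasi-isomorphism of $\Aug_+$-bimodules $f:\cQ_-^\dagger[-1]\to\Aug_+[1]$. Its linear term is the Sabloff duality map.
\end{thm}
\begin{proof}
Lemmas \ref{sub} and \ref{quotient} give a short exact sequence of $\Aug_+$-bimodules
\[0\longrightarrow\Aug_+\longrightarrow\cR\longrightarrow\cQ_-^\dagger[-1]\longrightarrow0\,,\]
whose underlying graded modules are split by the given bases. The middle term is acyclic by Lemma \ref{acyclic}. Lemma \ref{connecting} provides a quasi-isomorphism, and by \eqref{R formula} it is \eqref{f}. When $u$ and $v$ are empty, \eqref{f} is the off-diagonal block of the differential of the separated $2$-copy, which is \eqref{linear}.
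\end{proof}

\begin{rmk}
For a knot with one marked point, \eqref{f} is the map written down in \cite[Section 5.3]{Chen24}. Both count the disks of $\LA^{m+1}$ with exactly two positive corners, at $c^{0m}$ and $q_k^{j+1,j}$, where $j$ is the length of $u$. In the notation of Lemma \ref{sign}, the LSFT sign exponent of \cite[Section 3.5]{Chen24} is the sum of $i_xo_x$ over all corners, of $i_x+o_x$ over the two positive corners, and of $o_x$ at the output. This differs from \eqref{sign formula}, computed in $\tLA^{m+1}$, by $(-1)^{|p_k|}$. The same factor appears in front of Chen's formula, and the two cancel.
\end{rmk}

\subsection{Homotopy Inverses}
Chen constructs a coherent homotopy inverse of $f$ when every augmentation lifts to a $1$-curved augmentation of the LSFT algebra \cite[Theorem 1.4]{Chen24}. Such an inverse exists without that hypothesis, although the argument below does not express it as a count of disks, as Chen's does. Let $J$ be the nerve of the groupoid with two objects and a unique isomorphism between them.

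\begin{coro}\label{inverse}
The map $f$ is a homotopy equivalence of $\Aug_+$-bimodules. If $\rot(\LA)=0$, then $f$ extends to a map from $J$ to the dg nerve of the dg category of $\Aug_+$-bimodules.
\end{coro}
\begin{proof}
We view bimodule operations and pre-morphisms as maps of bar complexes. By Lemma \ref{acyclic} we can choose a contraction of each $\cR(\ep,\ep')$. Together these form a strict pre-morphism $h:\cR\to\cR$ of degree $-1$. The closed pre-morphism $T=1-(bh+hb)$ has no linear term, so it shortens bar words. Hence $H=h\sum_{d\geq0}T^d$ is well defined, and $bH+Hb=1$.

Write $H$ in blocks with respect to $\cR=\Aug_+\oplus\cQ_-^\dagger[-1]$. Let $H_+$ and $H_-$ be the diagonal blocks, and let $\gamma$ be the block from the first summand to the second. With $f=s\phi$, three of the blocks of $bH+Hb=1$ read
\[b\gamma+\gamma b=0\,,\qquad1-\phi\gamma=bH_++H_+b\,,\qquad1-\gamma\phi=bH_-+H_-b\,.\]
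So $\gamma s^{-1}$ is a homotopy inverse of $f$.

For the last claim, the dg nerve of a dg category is an $\infty$-category whose homotopy category is $H^0$ \cite[Section 1.3.1]{Lur}. An edge of an $\infty$-category that is invertible in the homotopy category extends to $J$ \cite{Joy02}.
\end{proof}

\end{document}
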